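\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}

\begin{document}
\title{Non-properly embedded translating solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete, simply-connected, embedded translating solitons
of mean curvature flow in $\R^3$ that have bounded curvature and are not
proper. For every $n\geq3$ we construct such solitons in $\R^{n+1}$ that
are also strictly mean convex, as well as complete translating graphs
that are not convex. Thus the convexity theorem of Spruck and Xiao fails
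in every dimension $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Colding and Minicozzi~\cite{CM}, finite topology forces a
complete embedded minimal surface in $\R^3$ to be proper.
Rosenberg~\cite{Ro} had shown that bounded curvature has the same effect.
Recently Aryan, McWeeney and Tinaglia~\cite{AMT} proved properness in
$\R^4$ under a curvature bound together with a finiteness condition on the
topology. Aryan and McWeeney~\cite{AM} found non-proper examples in
$\R^{n+1}$, $n\geq3$, with infinite topology and unbounded curvature.

Write the points of $\R^{n+1}$ as $(x,z)\in\R^n\times\R$ and let
$e=\partial_z$. A hypersurface is a {\em translator of speed} $\lambda>0$
if its mean curvature vector is $\lambda e^\perp$, so that it moves by
vertical translation under mean curvature flow. A dilation changes the
speed to $1$. Translators are the minimal hypersurfaces of the metric
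$\exp(2\lambda z/n)$ times the Euclidean one~\cite{Il}. Our first result
shows that neither the theorem of Colding and Minicozzi nor that of
Rosenberg holds for them, even if the two hypotheses are combined.
Throughout, {\em complete} refers to the induced Euclidean metric and
{\em embedded} means injectively immersed.

\begin{theorem}\label{planes}
For every $h>0$ there are a number $b>0$ and a complete, simply-connected
translator $\Sigma_h$ of speed $1$, embedded in the slab
$\{|x_1|<b\}\subset\R^3$, with the following properties:
\begin{enumerate}
\item $\Sigma_h$ has bounded second fundamental form.
\item The closure of $\Sigma_h$ is the union of $\Sigma_h$ and the two
planes $\{x_1=\pm b\}$. In particular, $\Sigma_h$ is not proper.
\item $\Sigma_h$ contains the $z$-axis. Every other vertical line in the
slab meets $\Sigma_h$ transversely, at a set of heights which is a coset of
$h\mathbb Z$.
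\end{enumerate}
\end{theorem}

No such surface can be mean convex. Indeed, Spruck and Xiao~\cite{SX}
proved that a complete, two-sided, mean convex translator in $\R^3$ is
convex. Their theorem underlies the classification of complete translating
graphs in $\R^3$ by Hoffman, Ilmanen, Mart\'{\i}n and White~\cite{HIMW},
and it leaves the following question.

\begin{quote}
{\em For which $n$ is every complete mean convex translator in $\R^{n+1}$
convex?}
\end{quote}

Convexity is known under further hypotheses, such as uniform
two-convexity (Spruck and Sun~\cite{SS}). In the other direction,
D\'avila, del Pino and Wei~\cite{DPW} recently constructed non-convex
entire translating graphs for $n\geq8$. To our knowledge the dimensions
$3\leq n\leq7$ have remained open. The next theorem produces
counterexamples in $\R^4$ from every non-flat complete embedded minimal
surface of bounded curvature in $\R^3$.

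\begin{theorem}\label{convex}
Let $M\subset\R^3$ be a complete, connected, non-flat embedded minimal
surface of bounded curvature, and let $\Omega$ be a component of
$\R^3\setminus M$. Let $\alpha$ be a smooth closed one-form on $\Omega$
such that $\alpha$ and $\nabla\alpha$ are bounded, and let
$\Gamma\subset\R$ be its group of periods. Then for every sufficiently
large $\lambda$ there is $v\in C^\infty(\Omega)$ such that each leaf
$\Sigma$ of the foliation $dz=\alpha+dv$ of $\Omega\times\R$ has the
following properties:
\begin{enumerate}
\item $\Sigma$ is a complete, strictly mean convex translator of speed
$\lambda$ with bounded second fundamental form.
\item $\Sigma$ has principal curvatures of both signs at some point.
\item If $\Gamma=0$, then $\Sigma$ is a graph over $\Omega$. If $\Gamma$ is
infinite cyclic, then the closure of $\Sigma$ is $\Sigma\cup(M\times\R)$.
Otherwise $\Sigma$ is dense in $\Omega\times\R$.
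\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For every $n\geq3$, the space $\R^{n+1}$ contains complete, embedded,
strictly mean convex, non-convex translators of bounded curvature of each
of the following kinds:
\begin{enumerate}
\item graphs diffeomorphic to $\R^n$;
\item non-proper hypersurfaces diffeomorphic to $\R^n$;
\item connected hypersurfaces that are dense in an open set.
\end{enumerate}
Hence the answer to the question above is: exactly for $n\leq2$.
\end{corollary}

The idea behind both theorems is due to Coskunuzer, Meeks and
Tinaglia~\cite{CMT}. To obtain non-proper constant mean curvature planes in
$\mathbb H^3$, they unwrap the region between two catenoids and construct a
Killing graph in its universal cover. The projection of this graph spirals
into the boundary, and its images under the Killing flow foliate the
region. Here we unwrap a vertical cylinder and use vertical translations.

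The shape of $\Sigma_h$ is modelled on the non-proper minimal planes in
$\mathbb H^2\times\R$ of Rodr\'{\i}guez and Tinaglia~\cite{RT}. Properly
embedded translators containing vertical lines were found by
Halldorsson~\cite{Ha} and by Hoffman, Mart\'{\i}n and White~\cite{HMW}. The
closest precursor of Theorem~\ref{convex} is the work of Mramor and
Payne~\cite{MP}, who constructed mean convex, non-convex ancient flows
emanating from unstable minimal hypersurfaces; their flows are not
solitons. Complete translators are obtained as limits of vertically
normalized solutions of Dirichlet problems in~\cite{Wa,BLT,HIMW}, and we
use that device as well.

Our graphs are not entire, and we do not decide whether entire translating
graphs are convex for $3\leq n\leq7$. We also do not determine which widths
$2b$ occur in Theorem~\ref{planes}.

\section{An outline of the construction}

We treat two cases together. We identify one-forms with vector fields, and
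$(r,\theta)$ are polar coordinates in the $(x_1,x_2)$-plane.

\medskip
\noindent{\bf Case A:} $n=3$, the domain $\Omega$ and the form $\alpha$ are
as in Theorem~\ref{convex}, and $\Omega^*=\Omega$.

\noindent{\bf Case B:} $n=2$, $\Omega=\{|x_1|<1\}$,
$\Omega^*=\Omega\setminus\{0\}$ and $\alpha=c\,d\theta$ with $0<c\leq1$.
\medskip

For a function $v$ on an open set $U\subset\Omega^*$, put
\[
p=\alpha+\nabla v,\qquad W=\sqrt{1+|p|^2},\qquad
a=I-\frac{p\otimes p}{W^2},
\]
\[
Q[v]=\tr(a\,\nabla p)=W\Div(p/W).
\]
On the universal cover of $U$ we have $p=\nabla u$, and $Q[v]=\lambda$ says
that the graph of $u$ is a translator of speed $\lambda$. The vertical
translates of this graph project to the foliation $\cF(v)$ of $U\times\R$
defined by $dz=\alpha+dv$. The leaves have unit normal $\nu=(-p,1)/W$ and
mean curvature $\lambda/W>0$.

The main step is to find a function $V$ that tends to $+\infty$ at
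$\partial\Omega$ and at infinity, and for which $Q[V]$ is bounded. This is
possible because $\partial\Omega$ is minimal. For large $\lambda$, the
function $V$ is then an upper barrier. It forces the solutions $v_R$ that
we construct in $\Omega\cap B_R$, with zero boundary values, to tend to
$-\infty$ as $R\to\infty$. So the boundaries of the leaves of $\cF(v_R)$
recede to infinity, and curvature estimates yield complete limits.

It remains to show that the limits are not vertical. In Case A this follows
from the strong half-space theorem. In Case B two leaves join smoothly
along the $z$-axis, and their tangent plane turns by a fixed amount in each
vertical period. The known results that we use are stated in the Appendix.

\section{The approximating examples}

\subsection{The upper barrier}

Let $d$ be the distance to $\partial\Omega$ and let $\eta=\nabla d$. We fix
$d_0>0$ such that $d$ is smooth on $\{0<d\leq2d_0\}$ and satisfies there
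\begin{equation}\label{dist}
|\nabla^2d|\leq C,\qquad (\nabla^2d)\,\eta=0,\qquad -Cd\leq\Delta d\leq0 .
\end{equation}
In Case B we take $d_0=1/4$. In Case A, $d_0$ exists by
Proposition~\ref{minimal}: if $\pm\kappa$ are the principal curvatures of
$M$ at the nearest point, then $\Delta d=-2\kappa^2d/(1-\kappa^2d^2)$.

Let $\chi$ be smooth and non-decreasing, with $\chi(t)=t$ for $t\leq d_0$
and $\chi$ constant for $t\geq2d_0$. Let $m\geq0$ be a smooth function of
$|x|$ that vanishes for $|x|\leq1$ and equals $|x|$ for $|x|\geq2$. Define
\[
V=-\log\chi(d)+m .
\]
The sublevel sets of $V$ are compact subsets of $\Omega$.

\begin{lemma}\label{upper}
There is $\lambda_0>0$ such that $Q[V]\leq\lambda_0$ and
$Q[0]\leq\lambda_0$ in $\Omega^*$. In Case B, $\lambda_0$ does not depend on
$c\in(0,1]$.
\end{lemma}

\begin{proof}
In Case B, $V$ is constant on $B_{1/2}$. There $Q[V]=Q[0]=0$, since the
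helicoid is minimal. Outside $B_{1/2}$, both $\alpha$ and $\nabla\alpha$ are
bounded independently of $c$. As $0\leq a\leq I$, it follows in both cases
that $Q[0]$ is bounded and that $Q[V]$ is bounded on $\{d\geq d_0\}$.

On $\{d<d_0\}$ we have $p=-\eta/d+q$, where $q=\alpha+\nabla m$ and
$\nabla q$ are bounded. Since $1/d\leq|p|+|q|$, we get $1/W\leq Cd$, and so
\[
a(\eta,\eta)=\frac{1+|p|^2-(p\cdot\eta)^2}{W^2}
\leq\frac{1+|q|^2}{W^2}\leq Cd^2 .
\]
Using $(\nabla^2d)\,\eta=0$, we compute
\[
Q[V]=\frac{a(\eta,\eta)}{d^2}-\frac{\Delta d}{d}
+\frac{\nabla^2d\,(q,q)}{d\,W^2}+\tr(a\,\nabla q).
\]
By these estimates and~\eqref{dist}, each of the four terms is bounded.
\end{proof}

For the rest of the paper we fix $\lambda\geq\lambda_0$.

\subsection{The solutions $v_R$}

For large $R$ let
\[
\Omega_R=\Omega\cap B_R,\qquad \Omega_R^*=\Omega^*\cap B_R,\qquad
t_R=\inf_{\Omega\setminus B_{R-1}}V .
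\]
Then $t_R\to\infty$ as $R\to\infty$.

\begin{lemma}\label{dirichlet}
There is a bounded smooth solution $v_R$ of $Q[v_R]=\lambda$ in
$\Omega_R^*$ that tends to $0$ at $\partial\Omega_R$ and satisfies
$v_R\leq V-t_R$. In Case B, $v_R(-x)=v_R(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{upper}, $v_+=\min\{0,V-t_R\}$ is a supersolution. It is
bounded, and it vanishes outside the set $E=\{V<t_R\}$, which lies in
$B_{R-1}$ and is relatively compact in $\Omega$. We build a subsolution from
two pieces.

Let $w_1=\frac K2(|x|^2-R^2)$ with $K>0$. Then
$Q[w_1]=K\tr a+\tr(a\nabla\alpha)$ and $\tr a\geq1$. The last term is
bounded independently of $K$ in Case A, and it equals
$2Kc^2/(r^2W^2)\geq0$ in Case B. Fix $K$ so large that
$Q[w_1]\geq\lambda$ and $w_1\leq\inf v_+$ on $B_{R-1}$.

Let $w_2=-\psi(d)$ on $\{0<d\leq\mu/2\}$, where
\[
\psi(t)=\mu\log(1+Lt),\qquad 0<\mu\leq d_0,\qquad L\geq2/\mu .
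\]
On this set $\psi'\geq1$ and $-\psi''=(\psi')^2/\mu$. Since
$p=\alpha-\psi'\eta$, we have $C^{-1}\psi'\leq W\leq C\psi'$. Also
$a(\eta,\eta)\geq W^{-2}$ and $\Delta d\leq0$. Therefore
\[
Q[w_2]=-\psi''a(\eta,\eta)-\psi'\Delta d
+\frac{\psi'\,\nabla^2d\,(\alpha,\alpha)}{W^2}+\tr(a\nabla\alpha)
\geq\frac1{C\mu}-C,
\]
with $C$ independent of $\mu$ and $L$. Fix $\mu$ so small that
$Q[w_2]\geq\lambda$. Then fix $L$ so large that $\psi(\mu/2)>KR^2/2$ and
$w_2\leq\inf v_+$ on $E\cap\{d\leq\mu/2\}$.

Put $v_-=\max\{w_1,w_2\}$ where $d\leq\mu/2$, and $v_-=w_1$ elsewhere. Near
$\{d=\mu/2\}$ we have $v_-=w_1$, so $v_-$ is a subsolution in $\Omega_R^*$.
It is bounded, $v_-\leq v_+$, and both functions tend to $0$ at
$\partial\Omega_R$. Proposition~\ref{perron} now provides $v_R$. In Case B
the map $x\mapsto-x$ preserves $\alpha$ and $v_+$, and hence $v_R$.
\end{proof}

\subsection{Adding the axis}

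In this subsection we are in Case B. Let $Z$ be the $z$-axis, and consider
the leaf
\[
G_R=\{(re^{i\theta},\,c\theta+v_R(re^{i\theta}))\mid
re^{i\theta}\in\Omega_R^*,\ \theta\in\R\}.
\]
Let $G_R'$ be its image under the rotation by $\pi$ about $Z$. Since $v_R$ is
even, $G_R'=G_R+\pi c\,e$, which is disjoint from $G_R$. Define
\begin{equation}\label{SigmaR}
\Sigma_R=G_R\cup Z\cup G_R'
=Z\cup\{z\equiv c\theta+v_R \ \bmod \pi c\}.
\end{equation}

\begin{lemma}\label{axis}
$\Sigma_R$ is a smooth translator, properly embedded in
$\Omega_R\times\R$, and $G_R\cup Z$ is a surface with boundary $Z$.
\end{lemma}

\begin{proof}
Only the points of $Z$ need attention. We check that $G_R$ defines a
minimizing current $T$ with boundary $Z$.

We first bound the area. The equation gives
\[
\Div\Bigl(\frac{v_R\,p}{W}\Bigr)
=\frac{\lambda v_R}{W}+\frac{p\cdot\nabla v_R}{W}.
\]
Since $v_R$ and $p/W$ are bounded, the integral of $p\cdot\nabla v_R/W$ over
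$B_{1/2}\setminus B_\ve$ is bounded independently of $\ve$. Moreover
$W\leq1+|\alpha|+p\cdot\nabla v_R/W$, and $|\alpha|=c/r$ is integrable. So
each turn of $G_R$ over $B_{1/2}$ has finite area. As $v_R$ is bounded, only
finitely many turns meet a given horizontal slab. Hence $T$ has locally
finite mass.

Next, let $\gamma_\ve=G_R\cap\{r=\ve\}$ and let $\ell(\ve)$ be the length of
one turn of this curve. By the coarea formula, $\ve\ell(\ve)\to0$ along a
sequence $\ve\to0$. For a smooth compactly supported one-form $\omega$,
comparison with the horizontal projection of $\gamma_\ve$ to $Z$ gives
\[
\int_{\gamma_\ve}\omega=\int_Z\omega+O(\ve+\ve\ell(\ve)).
\]
Thus $\partial T$ is $Z$, suitably oriented, with multiplicity one.

The field $X=\exp(\lambda z)\,\nu$, where $\nu$ is the normal of
$\cF(v_R)$, is divergence free off $Z$ because $\Div\nu=-\lambda/W$. It is
locally bounded, so it is also divergence free across $Z$ in the sense of
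distributions. Its mollifications are divergence free and converge to $X$
off $Z$, locally boundedly. Since $Z$ has zero area, $X$ has the same flux
through a compact piece of $T$ as through any integer rectifiable competitor
in $\Omega_R\times\R$. So $X$ calibrates $T$, and $T$ minimizes the area with
weight $\exp(\lambda z)$.

Since $T$ has multiplicity one, Proposition~\ref{boundary} shows that
$G_R\cup Z$ is a $C^{1,\beta}$ surface with boundary $Z$. Its union with its
rotation by $\pi$ about $Z$ is then a $C^{1,\beta}$ surface. This surface
solves the translator equation off a line, hence weakly everywhere, and so
it is smooth.
\end{proof}

Let $(e^{i\phi(z)},0)$ be the inward conormal of $G_R$ at $(0,z)\in Z$, with
$\phi$ continuous.

\begin{lemma}\label{turning}
We have $\phi(z+\pi c)\equiv\phi(z)+\pi \bmod 2\pi$. On any compact interval
$I$ of length less than $\pi c$, the oscillation of $\phi$ is at most $\pi$.
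\end{lemma}

\begin{proof}
The first statement holds because $G_R$ is invariant under the screw motion
with angle $\pi$ and height $\pi c$.

For small $r$, the surface $G_R$ contains an arc $(re^{i\phi_r(z)},z)$,
$z\in I$, and $\phi_r\to\phi$ uniformly as $r\to0$. The continuous function
$z-c\phi_r(z)-v_R(re^{i\phi_r(z)})$ has values in $2\pi c\mathbb Z$, so it is
constant. Suppose that the oscillation of $\phi$ exceeds $\pi$. Then for
small $r$ there are $z_1,z_2\in I$ with $\phi_r(z_2)=\phi_r(z_1)+\pi$. Since
$v_R$ is even, $z_2-z_1=\pi c$, which is impossible.
\end{proof}

\section{Constructing the complete translators}

By an {\em approximating translator} we mean a leaf of $\cF(v_R)$ in Case A,
and the surface $\Sigma_R$ in Case B. We denote its second fundamental form
by $A$.

\begin{lemma}\label{far}
Let $D\subset\Omega$ be compact and let $\ell>0$. If $R$ is large, then in
any approximating translator the closed intrinsic ball of radius $\ell$
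about a point of $D\times\R$ is compact.
\end{lemma}

\begin{proof}
In Case B we may assume that $D\supset B_{1/2}$. Then in both cases
$|\alpha|\leq C$ outside $D$. Along a leaf $dv_R=dz-\alpha$, so
$|dv_R|\leq(1+C)\,ds$ there. On $D\cap\Omega^*$ we have
$v_R\leq\max_DV-t_R$, which tends to $-\infty$. So for large $R$, every path
of length at most $\ell+1$ in the translator that starts above $D$ stays
above $D\cup\{v_R\leq-1\}$. This is a compact subset of $\Omega_R$. Hence all
geodesics from the given point extend to length $\ell+1$, and the lemma
follows.
\end{proof}

\begin{lemma}\label{curvature}
There is $C$, independent of $R$, such that $|A|\leq C$ at every point of an
approximating translator whose closed intrinsic unit ball is compact.
\end{lemma}

\begin{proof}
Suppose not, and take a sequence of such balls with $|A|\to\infty$ at their
centers. In each ball choose a point that maximizes $(1-\rho)|A|$, where
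$\rho$ is the distance to the center, and rescale about it so that $|A|=1$
there. The speeds tend to zero. By Proposition~\ref{limits}, a subsequence
converges to a complete, connected, two-sided minimal immersion $N$, which
is not flat.

Assume first that we are in Case A, or that we are in Case B and the
rescaled intrinsic distance from the base point to $Z$ tends to infinity.
Then $\nu\cdot e$ has no zeros on balls of radii tending to infinity. Divide
it by its value at the base point. By~\eqref{jacobi} and the Harnack
inequality, a subsequence of these quotients converges to a positive Jacobi
function on $N$. So $N$ is stable, contrary to Proposition~\ref{flat}.

In the remaining case, after passing to a subsequence, the rescaled axes
converge to a vertical line $Z_\infty\subset N$. Near each point of
$N\setminus Z_\infty$, the Jacobi function $\nu\cdot e$ is a limit of
functions without zeros. If it vanished at such a point, it would vanish
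identically by the strong maximum principle and analyticity, and $N$ would
be flat. So the normal of $N$ is horizontal only along $Z_\infty$. By
Lemma~\ref{turning}, the normals along $Z_\infty$ lie in a half of the
equator. The Gauss map of $N$ therefore omits an arc, which again contradicts
Proposition~\ref{flat}.
\end{proof}

Consider approximating translators with $R\to\infty$, and base points that
converge in $\Omega\times\R$. By the last two lemmas and
Proposition~\ref{limits}, a subsequence has a pointed limit. This limit is a
complete connected translator immersed in $\overline\Omega\times\R$, with
$|A|\leq C$.

\begin{claim}\label{vertical}
Suppose that $R_j\to\infty$, $x_j\to x\in\Omega^*$ and
$|\nabla v_{R_j}(x_j)|\to\infty$. Then $\nu\cdot e\equiv0$ on any pointed
limit whose base points lie above the $x_j$.
\end{claim}

\begin{proof}
On the limit, $\nu\cdot e$ vanishes at the base point and does not change
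sign nearby. The claim follows from~\eqref{jacobi}, the strong maximum
principle and analyticity.
\end{proof}

\subsection{The mean convex examples}

Assume that we are in Case A.

\begin{claim}\label{gradA}
On each compact subset of $\Omega$, the gradients $\nabla v_R$ remain bounded
as $R\to\infty$.
\end{claim}

\begin{proof}
Otherwise Claim~\ref{vertical} gives a complete translator of bounded
curvature that is everywhere tangent to $e$. Up to a covering it is a
product $M'\times\R$. Here $M'$ is a complete connected minimal surface of
bounded curvature, immersed in $\overline\Omega$ and containing a point of
$\Omega$. By the maximum principle $M'$ is disjoint from $M$. Since $M$ is
not flat, this contradicts Proposition~\ref{minimal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
Fix $x_0\in\Omega$. By Claim~\ref{gradA} and elliptic estimates, a
subsequence of $v_R-v_R(x_0)$ converges smoothly on compact subsets of
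$\Omega$ to a solution $v$ of $Q[v]=\lambda$. The leaves of $\cF(v)$ are
strictly mean convex translators. They are vertical translates of one
another, so it suffices to consider the leaf $\Sigma$ through $(x_0,0)$.

Let $N$ be a pointed limit, along this subsequence, of the leaves of
$\cF(v_R)$ through $(x_0,0)$. On $N$ the function $\nu\cdot e$ is
non-negative, and it is positive at the base point. Hence it is positive
everywhere. The projection $N\to\overline\Omega$ is then an open map to
$\R^3$, so its image lies in $\Omega$. It follows that $N$ is tangent to
$\cF(v)$, and thus maps to $\Sigma$ by a local isometry. Since $N$ is
complete and $\Sigma$ is connected, this map is a covering. So $\Sigma$ is
complete and $|A|\leq C$ on it. This proves (1).

Let $y\in M$, and take points of $\Sigma$ whose projections converge to $y$.
After vertical translations that keep these points at bounded heights, a
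subsequence has a pointed limit. This limit lies in
$\overline\Omega\times\R$ and touches the translator $M\times\R$. By
Proposition~\ref{limits} it covers $M\times\R$. As $M$ is minimal and not
flat, (2) follows.

Each vertical line in $\Omega\times\R$ meets $\Sigma$ in a coset of $\Gamma$.
This proves (3) when $\Gamma$ is trivial or dense in $\R$. Otherwise $\Gamma$
is infinite cyclic, and $\Sigma$ is closed in $\Omega\times\R$. In that case
the points in the previous paragraph can be chosen at bounded heights
without translating $\Sigma$. So the closure of $\Sigma$ contains
$M\times\R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By taking products with $\R^{n-3}$ we may assume that $n=3$. The leaf
$\Sigma$ is diffeomorphic to the covering of $\Omega$ that corresponds to the
kernel of the period homomorphism $\pi_1(\Omega)\to\Gamma$.

Let $M$ be the catenoid $\{r=\cosh x_3\}$. For (1), take
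$\Omega=\{r<\cosh x_3\}$ and $\alpha=0$. For (2), take
$\Omega=\{r>\cosh x_3\}$ and $\alpha=d\theta$. Then $\Sigma$ is the universal
cover of $\Omega\cong\mathbb S^1\times\R^2$.

For (3), let $M$ be the Schwarz P-surface. One of its complementary domains,
$\Omega$, contains the edges of a cubical lattice, and the other contains the
edges of the dual lattice. Let $\theta_1,\theta_2$ be the angles about two
parallel lines made of dual edges. By periodicity these lines have positive
distance from $\Omega$, so $\alpha=d\theta_1+\sqrt2\,d\theta_2$ is
admissible. Its periods on suitable lattice squares are $2\pi$ and
$2\sqrt2\pi$. Hence $\Gamma$ is dense in $\R$.
\end{proof}

\subsection{The planes in $\R^3$}

Assume now that we are in Case B. Fix a sequence $R\to\infty$ along which the
surfaces $\Sigma_R$, based at the origin, have a pointed limit $N$. Put
\[
b_0=\sup_N|x_1|\leq1 .
\]
By Lemma~\ref{turning}, the normal of $N$ is not constant along $Z$. So $N$
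is not a plane. Hence $b_0>0$, and $|x_1|<b_0$ on $N$ by the maximum
principle. The image of $N$ is invariant under the rotation by $\pi$ about
$Z$, so $x_1$ takes every value in $(-b_0,b_0)$ on $N$. Let
$S=\{|x_1|<b_0\}\subset\R^2$.

\begin{claim}\label{gradB}
Along this sequence, the gradients $\nabla v_R$ remain bounded on each
compact subset of $S\setminus\{0\}$.
\end{claim}

\begin{proof}
Otherwise we apply Claim~\ref{vertical} along a subsequence, with
$x\in S\setminus\{0\}$. By~\eqref{SigmaR} the base points can be chosen at
heights in $[0,\pi c]$. The limit is a vertical plane contained in
$\overline\Omega\times\R$, so it is $\{x_1=t\}$ for some $|t|<b_0$.

On $N$ the function $x_1$ is a non-constant solution of
$\Delta x_1+\lambda\,e\cdot\nabla x_1=0$. As $N$ is a surface, the critical
points of $x_1$ are isolated. The level set $\{x_1=t\}$ separates $N$, so it
contains a regular point. There $N$ crosses the plane transversely. Both $N$
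and the plane are smooth limits of pieces of the same surfaces $\Sigma_R$. So
$\Sigma_R$ crosses itself for some large $R$, contrary to Lemma~\ref{axis}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planes}]
Adding an integer multiple of $\pi c$ to $v_R$ does not change $\Sigma_R$. By
Claim~\ref{gradB}, after doing so and passing to a subsequence, $v_R$
converges smoothly on compact subsets of $S\setminus\{0\}$ to a function $v$.

We next control $\Sigma_R$ near the axis. By Lemmas~\ref{far}
and~\ref{curvature}, there is $r_0>0$, independent of $R$, such that a
neighborhood in $\Sigma_R$ of each point of $Z$ is a graph of small gradient
over the tangent disk of radius $2r_0$. For $0<r\leq r_0$, these graphs cut
out of $G_R\cap(\partial B_r\times\R)$ a curve $(re^{i\phi_r(z)},z)$,
$z\in\R$. This curve is open and closed in $G_R\cap(\partial B_r\times\R)$,
which is connected, so the two sets coincide. The same holds for $G_R'$. Thus
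the graphs cover all of $\Sigma_R\cap\{r\leq r_0\}$, and the convergence near
$Z$ is smooth with multiplicity one.

We conclude that $\Sigma_R$ converges in $S\times\R$ to the smooth translator
\[
\Sigma=Z\cup\{z\equiv c\theta+v \ \bmod \pi c\},
\]
which is properly embedded in $S\times\R$. It consists of two surfaces with
boundary, glued along their common boundary line $Z$. The interior of each is
a graph over the universal cover of $S\setminus\{0\}$. By van Kampen's
theorem, $\Sigma$ is simply-connected.

The image of $N$ lies in $S\times\R$ and consists of limits of points of
$\Sigma_R$. So $N$ maps to $\Sigma$ by a local isometry. As before, $\Sigma$
is complete and has bounded second fundamental form.

Take points of $\Sigma$ at heights in $[0,\pi c]$ whose projections tend to
$(b_0,0)$. A pointed limit of $\Sigma$ at these points lies in
$\{x_1\leq b_0\}$ and touches the plane $\{x_1=b_0\}$, so it is that plane. By
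symmetry, the closure of $\Sigma$ is $\Sigma\cup\{x_1=\pm b_0\}$.

Finally, let $h>0$ be given. Since $\lambda_0$ does not depend on $c$, we may
take $\lambda=\max\{\lambda_0,h/\pi\}$ and $c=h/(\pi\lambda)$. Then
$\Sigma_h=\lambda\Sigma$ has speed $1$ and satisfies (1)--(3) with
$b=\lambda b_0$.
\end{proof}

\section{Appendix}

We collect here the known results used above.

On a ball, $\alpha$ is exact, and $Q[v]=\lambda$ is the usual equation for
translating graphs. That equation satisfies the comparison principle, and its
Dirichlet problem on balls is solvable~\cite[Chapters 10, 11, 14 and 15]{GT}.
Bounded solutions $u$ satisfy an interior gradient estimate, because
$u+\lambda t$ is a graphical mean curvature flow~\cite{ES}. Perron's method
therefore gives the following.

\begin{proposition}\label{perron}
Let $v_-\leq v_+$ be continuous on an open set $U\subset\Omega^*$. Suppose
that locally $v_-$ is the maximum of finitely many smooth functions with
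$Q\geq\lambda$, and $v_+$ is the minimum of finitely many smooth functions
with $Q\leq\lambda$. Then the supremum $v$ of all continuous subsolutions
below $v_+$ is smooth, solves $Q[v]=\lambda$, and satisfies
$v_-\leq v\leq v_+$.
\end{proposition}

Translators are real analytic. On a translator of speed $\lambda$ with unit
normal $\nu$, the function $f=\nu\cdot e$ satisfies
\begin{equation}\label{jacobi}
\Delta f+\lambda\,e\cdot\nabla f+|A|^2f=0 .
\end{equation}
The next statement records the standard compactness theorem and maximum
principle. Speed zero means minimal.

\begin{proposition}\label{limits}
Consider a sequence of oriented translators whose speeds and base points
converge. Suppose that $|A|\leq C$ on compact intrinsic balls about the base
points, with radii tending to infinity. Then a subsequence converges
smoothly, in the pointed sense, to a complete, connected, oriented immersed
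translator.

If a complete connected translator lies on one side of a connected, properly
embedded translator $P$ of the same speed and touches $P$, then it is a
covering of $P$.
\end{proposition}

\begin{proposition}\label{minimal}
A complete, connected, embedded minimal surface of bounded curvature in
$\R^3$ is proper~\cite{Ro}, and it has an embedded tubular neighborhood of
fixed positive radius~\cite{MR}. Two disjoint, complete, connected, immersed
minimal surfaces of bounded curvature in $\R^3$ are parallel
planes~\cite{BJO,Ro}.
\end{proposition}

\begin{proposition}\label{flat}
A complete, connected, two-sided stable minimal hypersurface immersed in
$\R^3$~\cite{FS} or in $\R^4$~\cite{CL} is flat. The Gauss map of a complete,
connected, oriented, non-flat minimal surface in $\R^3$ omits at most four
points~\cite{Fu}.
\end{proposition}

The last result is the boundary regularity theorem of Hardt and
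Simon~\cite{HS}; see~\cite{St} for Riemannian ambient spaces.

\begin{proposition}\label{boundary}
Let $T$ be a locally area-minimizing integer rectifiable two-current in a
smooth Riemannian three-manifold. Suppose that $\partial T$ is a smooth
embedded curve $Z$ with multiplicity one. Then near each point of $Z$ one of
the following holds:
\begin{enumerate}
\item the support of $T$ is a $C^{1,\beta}$ surface with boundary $Z$, for
some $\beta>0$;
\item the support of $T$ is a minimal surface containing $Z$ in its interior,
and $T$ has multiplicities $k$ and $k-1\geq1$ on the two sides of $Z$.
\end{enumerate}
\end{proposition}

\end{document}
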